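\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}

\title[Facets of associahedra and coherence]
{Facets of Associahedra and Coherence for $A_n$-Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monoidal categories, operads, associahedra}

\begin{document}

\begin{abstract}
We prove, by a single induction on arity, the theorem of Fiedorowicz, Gubkin
and Vogt that $A_n$-monoidal categories are the algebras over the $n$-th
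stage of the associahedral operad.
\end{abstract}

\maketitle

Stasheff \cite{St} built his associahedra one at a time. The boundary of
$K_m$ is assembled from products $K_r\times K_s$ of earlier associahedra, one
for each way of inserting a pair of parentheses into a word of length $m$,
and $K_m$ is the cone on this boundary. An $A_n$ structure on a space is
specified in the same order. On the boundary of $K_m$ the structure map is
dictated by those of lower arity, and it then has to be extended over the
cone.

For monoidal categories the corresponding hierarchy stops at the pentagon, by
Mac Lane's coherence theorem \cite{Mac}. Fiedorowicz, Gubkin and Vogt
\cite{FGV} recovered all of it by giving a category a separate multiplication
in each arity up to $n$, together with natural transformations, not
necessarily invertible, which erase a pair of parentheses. Their main theorem
identifies these $A_n$-monoidal categories with the algebras over an operad
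$\fK^{(n)}$ made from the face posets of the associahedra. To construct the
action, they factor a morphism of $\fK^{(n)}$ into single erasures. They then
show that all such factorizations fit into a cube, and that the image of this
cube commutes.

Here we show that the cubes are unnecessary if the action is constructed in
Stasheff's order. Each facet is a product, so the action on it is already
given, as a functor, by the action in lower arities. These functors agree on
overlaps because substitution of functors is associative. At most one object
lies outside the facets, and the two associativity axioms of \cite{FGV} are
exactly the condition for extending the action to it.

Section 1 recalls the operad and describes its facets. Section 2 recalls the
axioms and proves the theorem, for all $2\le n\le\infty$ and including the
unit. In section 3 we compare the argument with earlier ones. Only the
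language of operads is assumed, and we take definitions but no lemmas from
\cite{FGV}. All operads are non-$\Sigma$.

\section{The associahedral operad and its facets}

We describe an operad $\cO$ in $CAT$ by its categories $\cO_m$, $m\ge0$, and
its substitution functors $\circ_i:\cO_r\times\cO_s\to\cO_{r+s-1}$,
$1\le i\le r$. These have a two-sided unit $id\in\cO_1$ and satisfy
\begin{equation}\label{assoc}
(x\circ_i y)\circ_j z=
\begin{cases}
(x\circ_j z)\circ_{i+t-1}y & \text{if } j<i,\\
x\circ_i(y\circ_{j-i+1}z) & \text{if } i\le j<i+s,\\
(x\circ_{j-s+1}z)\circ_i y & \text{if } j\ge i+s,
\end{cases}
\end{equation}
where $y$ has arity $s$ and $z$ has arity $t$. We identify an object with its
identity morphism, so that a formula for morphisms covers objects as well.
Composition within a category $\cO_m$ is written $g\cdot f$.

The functor categories $\operatorname{Fun}(\cC^m,\cC)$ form an operad
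$\End(\cC)$, in which $\circ_i$ substitutes into the $i$-th variable. An
$\cO$-algebra structure on $\cC$ is a map of operads $\cO\to\End(\cC)$.

\begin{defi}[{\cite[Section 1]{FGV}}]
A \emph{bracket} in $W_m=\{1,\dots,m\}$ is an interval $p$ with
$2\le|p|<m$. The objects of the poset $\fK_m$ are the sets $P$ of brackets
any two of which are nested or disjoint, and there is a morphism $P\to Q$
when $P\supseteq Q$. We write $\tau_m$ for the empty set of brackets, which
is terminal. For $m\le2$ it is the only object.

View $P$ as a word of length $m$ with a pair of parentheses around each
bracket. To form $P\circ_iQ$, replace the $i$-th letter of $P$ by the word
$(Q)$. Then discard duplicate pairs of parentheses, and pairs enclosing fewer
than two letters or the whole word. This gives the \emph{associahedral
operad} $\fK$, with unit $\tau_1$. Substituting $\tau_0$ deletes a letter.

For $m\ge2$ we may also view $P$ as a tree with leaves $1,\dots,m$ and nodes
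$P\cup\{W_m\}$, each leaf or bracket being an input of the smallest node
properly containing it. For $2\le n\le\infty$, the full suboperad $\fK^{(n)}$
consists of $\tau_0$, $\tau_1$ and the trees in which no node has more than
$n$ inputs.
\end{defi}

Fix $n$ and write $\cK=\fK^{(n)}$. If $m\le n$ then $\cK_m=\fK_m$, and if
$m>n$ then $\tau_m\notin\cK_m$.

\begin{defi}
The \emph{facet} of a bracket $p$ in $W_m$ is the full subposet
$F_p=\{P\in\cK_m\mid p\in P\}$. The \emph{boundary} $\partial\cK_m$ is the
full subposet of all nonempty $P\in\cK_m$.
\end{defi}

\begin{exam}
For $n\ge4$ the five facets of $\cK_4$ are the sides of the pentagon. The
facet of $\{1,2\}$ is
\[
((x_1x_2)x_3)x_4\longrightarrow(x_1x_2)x_3x_4\longleftarrow(x_1x_2)(x_3x_4),
\]
which is the image of $\circ_1:\cK_3\times\cK_2\to\cK_4$.
\end{exam}

All we need to know about facets is that a tree can be cut along an edge.

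\begin{lem}\label{cut}
Let $p=\{i,\dots,i+s-1\}$ be a bracket in $W_m$ and put $r=m-s+1$, so that
$2\le r,s<m$. Then $\circ_i:\cK_r\times\cK_s\to F_p$ is an isomorphism of
posets.
\end{lem}

\begin{proof}
Let $P\in F_p$. The members of $P$ strictly inside $p$ form a parenthesized
word of length $s$. Those which strictly contain $p$ or are disjoint from it
form a parenthesized word of length $r$, once $p$ is collapsed to a letter.
This construction preserves inclusions and is inverse to $\circ_i$. It
distributes the nodes of $P$ between two trees without changing their numbers
of inputs, so it respects the bound $n$ in both directions.
\end{proof}

\section{Coherence for $A_n$-monoidal categories}

We write the axioms of \cite[Definition 2.1]{FGV} as equations, keeping their
labels. In this form they make sense in any operad in $CAT$.

\begin{defi}\label{An}
An \emph{$A_n$ structure} in $\cO$ consists of objects $\mu_k\in\cO_k$ for
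the integers $0\le k\le n$, and morphisms
\[
\alpha^{a,b,c}:\mu_{a+1+c}\circ_{a+1}\mu_b\longrightarrow\mu_{a+b+c},
\qquad a,b,c\ge0,\quad a+b+c\le n,
\]
subject to the following conditions, each imposed whenever its terms are
defined.
\begin{enumerate}
\item[(1)] $\mu_1=id$.
\item[(2)] $\mu_k\circ_j\mu_0=\mu_{k-1}$.
\item[(i)] $\alpha^{a,b,c}$ is an identity if $b\le1$ or $a=c=0$.
\item[(ii)] $\alpha^{a,b,c}\circ_j\mu_0=\alpha^{a-1,b,c}$ if $j\le a$.
\item[(iii)] $\alpha^{a,b,c}\circ_j\mu_0=\alpha^{a,b,c-1}$ if $j>a+b$.
\item[(iv)] $\alpha^{a,b,c}\circ_j\mu_0=\alpha^{a,b-1,c}$ if $a<j\le a+b$.
\item[(v)] $\alpha^{a,b,c+d+e}\cdot(\alpha^{a+1+c,d,e}\circ_{a+1}\mu_b)
 =\alpha^{a+b+c,d,e}\cdot(\alpha^{a,b,c+1+e}\circ_{a+b+c+1}\mu_d)$.
\item[(vi)] $\alpha^{a,b+c+d,e}\cdot(\mu_{a+1+e}\circ_{a+1}\alpha^{b,c,d})
 =\alpha^{a+b,c,d+e}\cdot(\alpha^{a,b+1+d,e}\circ_{a+b+1}\mu_c)$.
\end{enumerate}
In accordance with (2), the source of $\alpha^{a,0,c}$ is read as $\mu_{a+c}$
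also when $a+c=n$. An \emph{$A_n$-monoidal category} is a category $\cC$ with
an $A_n$ structure in $\End(\cC)$.
\end{defi}

If $A,\dots,E$ are strings of $a,\dots,e$ letters, then (v) and (vi) assert
the commutativity of the squares
\begin{equation}\label{squares}
\vcenter{\xymatrix@C=18pt{
A(B)C(D)E\ar[r]\ar[d]&A(B)CDE\ar[d]\\
ABC(D)E\ar[r]&ABCDE}}
\qquad
\vcenter{\xymatrix@C=18pt{
A(B(C)D)E\ar[r]\ar[d]&A(BCD)E\ar[d]\\
AB(C)DE\ar[r]&ABCDE.}}
\end{equation}
In each equation the factor in parentheses on the left is the top arrow, and
the factor in parentheses on the right is the left vertical arrow.

\begin{exam}\label{taut}
The objects $\tau_k$ and the unique morphisms
\[
\eps^{a,b,c}:\tau_{a+1+c}\circ_{a+1}\tau_b\longrightarrow\tau_{a+b+c},
\]
in arities at most $n$, form an $A_n$ structure in $\cK$. Indeed (1) and (2)
hold by the definition of $\circ_j$, and every other axiom equates parallel
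morphisms in a poset. If $p=\{a+1,\dots,a+b\}$ is a bracket in $W_{a+b+c}$,
then $\eps^{a,b,c}$ is the morphism $\{p\}\to\tau_{a+b+c}$. The remaining
triples $(a,b,c)$ are those listed in (i).
\end{exam}

We can now prove \cite[Theorem 2.3]{FGV}, which we state as a bijection of
structures.

\begin{theo}\label{main}
Let $2\le n\le\infty$ and let $\cC$ be a category. The formulas
\begin{equation}\label{gen}
\theta(\tau_k)=\mu_k,\qquad\theta(\eps^{a,b,c})=\alpha^{a,b,c}
\qquad(k\le n,\ a+b+c\le n)
\end{equation}
define a bijection between the $\fK^{(n)}$-algebra structures $\theta$ on
$\cC$ and the $A_n$-monoidal structures $(\mu,\alpha)$ on $\cC$.
\end{theo}

\begin{proof}
Put $\cE=\End(\cC)$. A map of operads $\theta:\cK\to\cE$ carries the $A_n$
structure of Example \ref{taut} to an $A_n$ structure in $\cE$.

Conversely, let $(\mu,\alpha)$ be given. We must show that there are unique
functors $\theta:\cK_m\to\cE_m$ satisfying \eqref{gen} and
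\begin{equation}\label{hom}
\theta(x\circ_iy)=\theta x\circ_i\theta y.
\end{equation}
In arities $0$ and $1$ we must put $\theta\tau_0=\mu_0$ and
$\theta\tau_1=\mu_1$, and the requirements hold by (1) and (i). Let $m\ge2$.
Assume that $\theta$ is defined in arities less than $m$, and that
\eqref{gen} and \eqref{hom} hold whenever all their terms have arity less
than $m$. Every definition below is forced by \eqref{gen}, \eqref{hom} and
functoriality, which will prove uniqueness.

\smallskip
\emph{Step 1: the boundary.} By Lemma \ref{cut}, the formula
\[
\theta_p(x\circ_iy)=\theta x\circ_i\theta y,\qquad x\in\cK_r,\ y\in\cK_s,
\]
defines a functor $\theta_p:F_p\to\cE_m$ for each bracket
$p=\{i,\dots,i+s-1\}$.

Let $w$ be a morphism of $F_p\cap F_q$, where $p\ne q$. Exchanging $p$ and
$q$ if necessary, we may assume that $q$ lies inside $p$ or to the right of
$p$. Use Lemma \ref{cut} to cut $w$ at $p$, and again to cut the factor
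containing $q$. By \eqref{assoc} we get, respectively,
\[
w=x\circ_i(y\circ_jz)=(x\circ_iy)\circ_{i+j-1}z
\quad\text{or}\quad
w=(x\circ_jz)\circ_iy=(x\circ_iy)\circ_{j+s-1}z.
\]
In each case the first expression is the decomposition of $w$ in $F_p$, and
the second is its decomposition in $F_q$. The terms in parentheses have arity
less than $m$. So by induction $\theta_pw$ and $\theta_qw$ are these same two
expressions in $\theta x,\theta y,\theta z$, and they are equal by
\eqref{assoc} in $\cE$.

Any chain $P\to Q\to R$ in $\partial\cK_m$ lies in a single facet, namely
$F_p$ for any $p\in R$. Hence the $\theta_p$ together define a functor
$\theta:\partial\cK_m\to\cE_m$.

\smallskip
\emph{Step 2: the terminal object.} If $m>n$, then $\partial\cK_m=\cK_m$ and
there is nothing to add. Suppose $m\le n$. For a bracket
$p=\{a+1,\dots,a+b\}$ write $\alpha_p=\alpha^{a,b,m-a-b}$. By Step 1 this is
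a morphism $\theta\{p\}\to\mu_m$. Put $\theta\tau_m=\mu_m$, and for nonempty
$P$ put
\begin{equation}\label{cone}
\theta(P\to\tau_m)=\alpha_p\cdot\theta(P\to\{p\}),\qquad p\in P.
\end{equation}
If $p$ and $q$ are distinct members of $P$, then $P\to\{p\}$ and $P\to\{q\}$
both factor through $P\to\{p,q\}$. So \eqref{cone} is independent of $p$
provided that
\begin{equation}\label{pq}
\alpha_p\cdot\theta(\{p,q\}\to\{p\})=\alpha_q\cdot\theta(\{p,q\}\to\{q\}).
\end{equation}
The two morphisms out of $\{p,q\}$ are the top and left arrows of one of the
squares \eqref{squares}. That is, they are the factors in parentheses in (v)
if $p,q$ are disjoint, or in (vi) if they are nested, written with
$\tau,\eps$ in place of $\mu,\alpha$. By Step 1 and \eqref{gen} in lower
arities, applying $\theta$ to them replaces $\tau,\eps$ by $\mu,\alpha$. Thus
\eqref{pq} is precisely axiom (v) or (vi) for $\cC$.

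To see that $\theta$ preserves a composite $P\to Q\to\tau_m$ with $Q$
nonempty, choose $p\in Q$ in \eqref{cone}. So $\theta$ is a functor on
$\cK_m$. It satisfies \eqref{gen}, by \eqref{cone} when $(a,b,c)$ comes from
a bracket and by (i) otherwise.

\smallskip
\emph{Step 3: the unit.} Consider an instance of \eqref{hom} in which the
largest arity is $m$. It is trivial if $x$ or $y$ has arity $1$, and it holds
by Step 1 if both have arity at least $2$. What remains is the equation
\begin{equation}\label{unit}
\theta(w\circ_j\tau_0)=\theta w\circ_j\mu_0,\qquad w\in\cK_m.
\end{equation}
Suppose first that $w=x\circ_iy$ lies in a facet. Then \eqref{assoc} rewrites
$(x\circ_iy)\circ_j\tau_0$ so that $\tau_0$ is substituted directly into $x$
or $y$, and in the new expression all terms have arity less than $m$. By
induction, followed by \eqref{assoc} in $\cE$, its image under $\theta$ is
$(\theta x\circ_i\theta y)\circ_j\mu_0=\theta w\circ_j\mu_0$.

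If $m\le n$, then \eqref{unit} also holds when $w$ is $\tau_m$ or one of the
$\eps^{a,b,c}$. This follows from \eqref{gen}, since $(\tau,\eps)$ and
$(\mu,\alpha)$ both satisfy (2) and (ii)--(iv). Any other morphism is a
composite $P\to\{p\}\to\tau_m$ of two morphisms already treated, and both
sides of \eqref{unit} are functors of $w$. So \eqref{unit} holds for all $w$,
and the inductive step is proved.
\end{proof}

\begin{rema}
Nothing about $\cE$ was used except that it is an operad in $CAT$. Thus the
maps from $\fK^{(n)}$ to any such operad correspond to the $A_n$ structures
in it, and Definition \ref{An} is a presentation of $\fK^{(n)}$ by generators
and relations.
\end{rema}

\section{Relation to earlier coherence arguments}

\begin{rema}
The only earlier proof of Theorem \ref{main} known to us is the original one.
It defines the action on objects by one induction, and on single erasures by
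a second. It identifies the intervals of $\fK_m$ with cubes
\cite[Lemma 1.4]{FGV}, and uses a third induction to reduce the commutativity
of a cube to that of its square faces \cite[Lemma 2.4]{FGV}. These squares
come from arbitrary pairs of inner edges of a tree. Their commutativity rests
on (v) and (vi) when the edges share a node, and on naturality and
functoriality when they do not. Compatibility with substitution is
established at the end.

In the proof above, objects and morphisms are treated together, and
compatibility with grafting is the definition of $\theta$. The squares coming
from naturality and functoriality never have to be examined, since they are
part of the fact that $\circ_i$ is a functor on $\cE_r\times\cE_s$. The only
square to be checked is \eqref{pq}, and it is an axiom as it stands. In
arities greater than $n$ the inductive step uses none of the axioms.
\end{rema}

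\begin{rema}
The plan of the induction is Stasheff's \cite{St}. Step 1 and equation
\eqref{unit} are the categorical forms of the face and degeneracy conditions
on his $A_n$-forms. The cubes of \cite{FGV} correspond instead to the cubical
decomposition of the associahedra due to Boardman and Vogt \cite{BV}. What we
add is the observation that in $CAT$ Stasheff's extension problem can be
solved by inspection. An extension to $\tau_m$ is a cocone on the boundary.
Since $F_p$ has the terminal object $\{p\}$, a cocone on $F_p$ is a single
morphism $\alpha_p$. Since a nonempty $F_p\cap F_q$ has the terminal object
$\{p,q\}$, the agreement of two such cocones is a single equation.
\end{rema}

\begin{rema}
Comparing two choices by means of a small commutative diagram is standard in
coherence proofs, and goes back to Mac Lane \cite{Mac}. A close instance is
due to Ching \cite{Ch}, who presents normal oplax monoidal categories by the
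duals of (v) and (vi), without a strict unit. In \cite[Section 3]{Ch} he
constructs the higher multiplications of a monoid in such a category by
induction on arity, checking independence of the choice of one bracket. That
argument resembles our Step 2, although it concerns a monoid in the category
and not an operad action on it.
\end{rema}

\end{document}
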